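\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Sharp conditions for the stability of the Liouville properties of random walks on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded change of the conductances can destroy the Liouville property of a graph (T.~Lyons 1987, Benjamini 1991). We determine how fast the change must decay at infinity in order to preserve it. Let $\eps(r)$ be a non-increasing bound on the relative change at distance $r$ from a root. On graphs of bounded degree, the exact condition is $\sum\eps(r)^2<\infty$ for bounded harmonic functions. It is $\sum\eps(r)<\infty$ for positive harmonic functions and, on transient graphs, for the existence of the harmonic measure from infinity. For bounded harmonic functions we also find the exact condition for each regular volume growth: for growth $r^d$, $d>2$, it is $\sum\eps(r)^2/r<\infty$. Under bounded changes, both Liouville properties are unstable at every volume growth that allows transience.
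\end{abstract}

\maketitle

\section{Introduction and results}

A weighted graph has the Liouville property if its bounded harmonic functions are constant. It has the strong Liouville property if its positive harmonic functions are constant. On a transient graph, these properties say respectively that the Poisson boundary and the Martin boundary of the random walk are trivial.

Recurrence is not affected when the conductances are multiplied by factors bounded away from $0$ and $\infty$. T.~Lyons \cite{Lyo87} discovered that both Liouville properties can be lost under such a change. Benjamini \cite{Ben91} showed that this also happens on graphs of polynomial growth. The order of magnitude of the Green function is unstable too, see \cite{BeRe11}. The known cases of stability rest on a strong geometric hypothesis, such as a Harnack inequality (\cite{Del99}, \cite{BaMu18}) or planarity \cite{BeSc96}.

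These examples leave a quantitative problem. How slowly must the volume grow, or how quickly must the change of conductances decay, for the Liouville property to be preserved on every graph? Here we solve this problem by a necessary and sufficient condition which involves the growth and the decay together. We also find the exact decay condition for the strong Liouville property on graphs of bounded degree, and it is a different one. We do not know of an earlier statement of these conditions, even as a conjecture.

The closest earlier results concern elliptic operators. Fabes, Jerison and Kenig \cite{FJK84} proved that a square Dini condition on the coefficients gives the absolute continuity of elliptic measure, which fails for general coefficients \cite{CFK81}. Their theorem was developed by Dahlberg \cite{Dah86} and by Fefferman, Kenig and Pipher \cite{FKP91}. It has been extended to one-sided NTA domains with a capacity density condition \cite{AHMT23}. These works depend on Harnack chains and on boundary Harnack estimates. For Green functions, Ancona \cite{Anc97} proved a comparison theorem on manifolds of bounded geometry when the difference of the coefficients has a decreasing integrable radial bound. He assumes that the operators are weakly coercive, which for a random walk means a spectral gap.

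Theorem \ref{thmI} below is a square Dini theorem which holds on every transient weighted graph. Theorem \ref{thmIII} contains a discrete form of Ancona's theorem in which no spectral gap is needed.

As in \cite{Dah86}, we differentiate a harmonic function along a path of coefficients. The derivative is a sum of products of gradients. We bound it by two inequalities, lemma \ref{entropy} and proposition \ref{threeG}, whose constants do not depend on the graph.

The letters $C$ and $c_0$ stand for positive constants which can vary from one line to the next. We write $\N=\{0,1,2,\dots\}$.

\subsection{Weighted graphs and their perturbations}

Our graphs are infinite, connected and locally finite, with no loops or multiple edges. A \emph{weighted graph} $(\Gamma,a)$ is such a graph with a conductance $a(e)>0$ on each edge $e$. Put
$$\pi(x):=\sum_{y\sim x}a(x,y),\qquad \Delta_a f(x):=\sum_{y\sim x}a(x,y)\big(f(y)-f(x)\big).$$
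The random walk $(X_n)$ jumps from $x$ to a neighbour $y$ with probability $a(x,y)/\pi(x)$, and $P_x$ is its law when $X_0=x$. A function $f$ is \emph{harmonic} if $\Delta_af=0$ and \emph{superharmonic} if $\Delta_af\le0$.

Each edge is given an arbitrary orientation. For $e=(y,z)$ we write
$$\nabla f(e):=f(z)-f(y),\qquad \overline f(e):=f(y)+f(z),$$
and $e\subset K$ means that both endpoints of $e$ are in $K$. The energy form and the capacity of a finite set $K$ are
$$\cE_a(f,f'):=\sum_e a\,\nabla f\,\nabla f',\qquad
\capa_a(K):=\inf\{\cE_a(f,f);\ f \hbox{ has finite support and } f=1 \hbox{ on } K\}.$$
The walk is transient if and only if non-empty finite sets have positive capacity. In that case we use the symmetric Green function $G_a(x,y):=\pi(y)^{-1}\sum_{n\ge0}P_x(X_n=y)$.

Fix a root $o$. Let $|x|$ be the graph distance from $o$ to $x$ and let $B_r:=\{x;\ |x|\le r\}$. For $e=(y,z)$, let $|e|:=\min(|y|,|z|)$.

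\begin{defn}
A gauge is a non-increasing function $\eps:\N\to[0,\infty)$. Conductances $b$ on the edges of $\Gamma$ are an $\eps$-perturbation of $a$ if
$$\Big|\ln\frac{b(e)}{a(e)}\Big|\le\eps(|e|)\quad\hbox{for every edge } e.$$
\end{defn}

If $(\Gamma,a)$ is recurrent, so are its perturbations, and they all have both Liouville properties. The problem therefore concerns transient graphs.

\subsection{Results on the stability of the Liouville properties}

The first theorem involves the graph only through the capacities of the balls.

\begin{mainthm}\label{thmI}
Let $(\Gamma,a)$ be a transient weighted graph and let $\eps$ be a gauge such that
\begin{equation}\label{capseries}
\sum_{r\ge0}\eps(r)^2\,\ln\frac{\capa_a(B_{r+1})}{\capa_a(B_r)}<\infty .
\end{equation}
Let $b$ be an $\eps$-perturbation of $a$. Then there is a linear bijection $T$ from the bounded harmonic functions of $(\Gamma,a)$ onto those of $(\Gamma,b)$ such that $T1=1$ and both $T$ and $T^{-1}$ preserve the order.

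In particular, $(\Gamma,b)$ has the Liouville property if and only if $(\Gamma,a)$ has it.
\end{mainthm}

We next express this condition in terms of the volume and show that it is optimal.

\begin{defn}
A growth function is a non-decreasing function $V:\{1,2,\dots\}\to(0,\infty)$. A weighted graph has growth $V$ if $\pi(B_r)=O(V(r))$. Put
$$R(r):=\sum_{s\ge r}\frac{s}{V(s)}\qquad\hbox{and, if } R(1)<\infty,\qquad \Lambda(r):=\ln\frac{R(1)}{R(r)}.$$
We call $V$ regular if $R(1)<\infty$ and, for some $C$ and all $r\ge1$,
\begin{equation}\label{regular}
\Lambda(2r)\le C(1+\Lambda(r))\quad\hbox{and}\quad\Lambda(r)\le Cr .
\end{equation}
\end{defn}

\begin{mainthm}\label{thmII}
Let $V$ be a regular growth function and let $\eps$ be a gauge. Consider the series
\begin{equation}\label{volseries}
\sum_{r\ge1}\eps(r)^2\big(\Lambda(r+1)-\Lambda(r)\big).
\end{equation}
\begin{enumerate}[(i)]
\item If it converges, then every $\eps$-perturbation of a weighted graph of growth $V$ with the Liouville property has the Liouville property.
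\item If it diverges, then there is a graph of growth $V$, with unit conductances and degrees at most $9$, which has the Liouville property and has an $\eps$-perturbation without it.
\end{enumerate}
\end{mainthm}

The usual growth functions are regular. The convergence of (\ref{volseries}) depends only on the order of magnitude of $\Lambda$, see (\ref{abel2}). This gives the following conditions.
$$
\begin{array}{lcl}
\hbox{growth } V(r)&\qquad&\hbox{exact condition for stability}\\[1mm]
r^2(\ln (r+1))^\gamma,\quad\gamma>1&&\sum\eps(r)^2/(r\ln r)<\infty\\[1mm]
r^d,\quad d>2&&\sum\eps(r)^2/r<\infty\\[1mm]
\exp(\lambda r^\beta),\quad\lambda>0,\ 0<\beta\le1&&\sum\eps(r)^2\,r^{\beta-1}<\infty
\end{array}
$$
The case $\beta=1$ covers all graphs of bounded degree with unit conductances.

For changes which do not decay, no regularity is needed, and the threshold for stability is the threshold for recurrence.

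\begin{thm}\label{threshold}
Let $V$ be a growth function and let $\delta>0$.

If $\sum r/V(r)=\infty$, every weighted graph of growth $V$ is recurrent. Hence all its bounded perturbations have both Liouville properties.

If $\sum r/V(r)<\infty$, there is a graph of growth $V$, with bounded degrees and unit conductances, which has the Liouville property but loses it for some conductances $b$ with $|\ln b|\le\delta$. The same statement holds for the strong Liouville property.
\end{thm}

For positive harmonic functions we assume that there is $p_0>0$ such that
\begin{equation}\label{p0}\tag{$p_0$}
a(x,y)\ge p_0\,\pi(x)\quad\hbox{whenever } x\sim y .
\end{equation}
This holds for unit conductances on a graph of bounded degree.

\begin{mainthm}\label{thmIII}
Let $\eps$ be a gauge.
\begin{enumerate}[(i)]
\item Suppose that $\sum\eps(r)<\infty$. Let $(\Gamma,a)$ be transient and satisfy \eqref{p0}, and let $b$ be an $\eps$-perturbation of $a$. There is a constant $C$, which depends only on $p_0$ and $\eps$, such that
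$$C^{-1}G_a(x,y)\le G_b(x,y)\le C\,G_a(x,y)\quad\hbox{for all } x,y\in\Gamma .$$
Moreover, there is an additive and homogeneous bijection $T$ from the positive harmonic functions of $(\Gamma,a)$ onto those of $(\Gamma,b)$, with $T1=1$ and $C^{-1}h\le Th\le Ch$. In particular, the strong Liouville property is preserved.
\item Suppose that $\sum\eps(r)=\infty$. There is a transient graph, with unit conductances and degrees at most $7$, which has the strong Liouville property and has an $\eps$-perturbation without it.
\end{enumerate}
\end{mainthm}

Let $\tau_A$ be the hitting time of a set $A$. One says that the \emph{harmonic measure from infinity exists} if, for every finite set $A$ and every $y\in A$, the probability $P_x(X_{\tau_A}=y\mid\tau_A<\infty)$ has a limit as $|x|\to\infty$.

\begin{cor}\label{harmmeasure}
In the class of transient weighted graphs which satisfy \eqref{p0} for some $p_0>0$, the existence of the harmonic measure from infinity is preserved by all $\eps$-perturbations if and only if $\sum\eps(r)<\infty$.
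\end{cor}

To deduce this from Theorem \ref{thmIII}, it is enough to see that on a transient graph this existence is equivalent to the strong Liouville property.

Assume the strong Liouville property. By compactness, every ball $B$ lies in a larger concentric ball $B'$ such that $\max_Bu\le2\min_Bu$ for all positive $u$ harmonic in $B'$. Boivin and Rau \cite[Theorem I]{BoRa13} proved that on a connected transient graph this weak Harnack inequality implies the existence of the harmonic measure.

Conversely, assume that the harmonic measure exists and take $A=\{o,z\}$. For $x\notin A$ and $z'\in A$ we have $G_a(x,z')=\sum_{y\in A}P_x(X_{\tau_A}=y)G_a(y,z')$. Hence $G_a(x,z)/G_a(x,o)$ converges as $|x|\to\infty$. The Martin boundary is then a single point, and the positive harmonic functions are constant by the Martin representation \cite[section 24]{Woe00}.

\begin{rem}
On a graph of bounded degree, a perturbation of size $1/r$ always preserves the Liouville property, but it can destroy the strong one. Note that volume growth is measured from the root throughout. Note also that our results say nothing about a change of generators in a group, since such a change does not decay.
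\end{rem}

Section \ref{ineq} contains the inequalities for the Green function. The stability statements are proved in section \ref{stability} and the counterexamples are built in section \ref{unstable}. The construction which gives them a prescribed growth is carried out in section \ref{proofstretch}.

\section{Energy inequalities}\label{ineq}

In this section $(\Gamma,c)$ is a weighted graph and the index $c$ is omitted. Except in lemma \ref{capvol}, the graph is transient. We fix a vertex $x$ and write $g:=G(x,\cdot)$. We use the following classical facts, see \cite[chapters 2 and 9]{LyPe16} and \cite{Woe00}.

\begin{enumerate}[(G1)]
\item The completion $\cD_0$ of the finitely supported functions for the energy norm is a space of functions on $\Gamma$. It contains $g$, and $\cE(g,f)=f(x)$ for all $f\in\cD_0$. It is stable under composition with Lipschitz maps that fix $0$, and it contains no harmonic function other than $0$. Also $g(x)=1/\capa(\{x\})$.
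\item If $f\ge0$ is superharmonic, then $\sum_yg(y)(-\Delta f)(y)\le f(x)$. On any given finite set, $f$ coincides with $\sum_y\nu(y)G(y,\cdot)$ for some finitely supported $\nu\ge0$.
\end{enumerate}

\begin{lem}\label{variance}
If $u$ is harmonic and $|u|\le1$, then $\sum_ec\,\overline g\,(\nabla u)^2\le1$.
\end{lem}

\begin{proof}
Apply (G2) to $f=1-u^2$, for which $-\Delta f(y)=\sum_{z\sim y}c(y,z)(u(z)-u(y))^2$.
\end{proof}

The next lemma is the main estimate for Theorem \ref{thmI}. A truncated logarithmic bound like (\ref{high}) is used by Schild, Rao and Srivastava \cite{SRS18} for electrical flows on finite graphs. Here the capacity takes care of the edges where $g$ is small.

\begin{lem}\label{entropy}
For every non-empty finite set $K$,
$$\sum_{e\subset K}c\,\frac{(\nabla g)^2}{\overline g}\le\frac12+\ln\big(1+g(x)\capa(K)\big).$$
\end{lem}

\begin{proof}
Let $\sigma:=1/\capa(K)$. Since $(s-t)\ln(s/t)\ge2(s-t)^2/(s+t)$ for $s,t>0$, on every edge we have
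$$\nabla g\ \nabla\ln(1+g/\sigma)\ge\frac{2(\nabla g)^2}{\overline g+2\sigma}.$$
The function $\ln(1+g/\sigma)$ is in $\cD_0$. So by (G1),
\begin{equation}\label{high}
\sum_{e:\ \overline g\ge2\sigma}c\,\frac{(\nabla g)^2}{\overline g}\le\cE\big(g,\ln(1+g/\sigma)\big)=\ln(1+g(x)/\sigma).
\end{equation}

Now let $f$ be finitely supported and equal to $1$ on $K$. On an edge $e=(y,z)$, Picone's identity reads
$$\nabla g\ \nabla(f^2/g)=(\nabla f)^2-g(y)g(z)\big(\nabla(f/g)\big)^2 .$$
Multiply by $c$ and sum over the edges. The left side gives $f(x)^2/g(x)\ge0$. For $e\subset K$,
$$g(y)g(z)\big(\nabla(f/g)\big)^2=\frac{(\nabla g)^2}{g(y)g(z)}\ge4\Big(\frac{\nabla g}{\overline g}\Big)^2 .$$
Taking the infimum over $f$, we get $\sum_{e\subset K}c\,(\nabla g/\overline g)^2\le\capa(K)/4$. Therefore
$$\sum_{e\subset K:\ \overline g<2\sigma}c\,\frac{(\nabla g)^2}{\overline g}\le2\sigma\,\frac{\capa(K)}4=\frac12 .$$
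Add this to (\ref{high}).
\end{proof}

For Theorem \ref{thmIII} we need an inequality in which the two gradients play symmetric roles. We write $\osc_K f:=\max_Kf-\min_Kf$.

\begin{prop}\label{threeG}
For every positive superharmonic function $f$ and every non-empty finite set $K$,
$$\sum_{e\subset K}c\,|\nabla g|\,|\nabla f|\le f(x)\Big(\osc_K\ln f+\osc_K\ln g\Big).$$
\end{prop}

\begin{proof}
Let $m$ and $M$ be the minimum and the maximum of $f$ on $K$. Define $\Phi$ by $\Phi(0)=0$ and
$$\Phi'(t)=\ln(M/m)\ \hbox{ for } t\le m,\qquad\Phi'(t)=\ln(M/t)\ \hbox{ for } m\le t\le M,\qquad\Phi'(t)=0\ \hbox{ for } t\ge M.$$
Then $\Phi$ is concave and non-decreasing, and $0\le\Phi(t)\le t\ln(M/m)$. At any vertex $y$,
\begin{align*}
-\Delta(\Phi\circ f)(y)={}&\Phi'(f(y))\,(-\Delta f)(y)\\
&+\sum_{z\sim y}c(y,z)\Big[\Phi(f(y))+\Phi'(f(y))\big(f(z)-f(y)\big)-\Phi(f(z))\Big].
\end{align*}
All the terms are non-negative. Since $\Phi''(t)=-1/t$ on $(m,M)$, the bracket is at least $(\nabla f)^2/(2\overline f)$ when $y$ and $z$ are in $K$. Applying (G2) to $\Phi\circ f$, we obtain
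\begin{equation}\label{half1}
\sum_{e\subset K}c\ \overline g\,\frac{(\nabla f)^2}{\overline f}\le2f(x)\osc_K\ln f .
\end{equation}

Now use (\ref{half1}) with an arbitrary pole $y$ in place of $x$, and with $g$ in place of $f$:
$$\sum_{e\subset K}c\ \overline{G(y,\cdot)}\,\frac{(\nabla g)^2}{\overline g}\le2G(y,x)\osc_K\ln g .$$
By (G2), $f=\sum_y\nu(y)G(y,\cdot)$ on $K\cup\{x\}$ with $\nu\ge0$. Summing against $\nu$ gives
\begin{equation}\label{half2}
\sum_{e\subset K}c\ \overline f\,\frac{(\nabla g)^2}{\overline g}\le2f(x)\osc_K\ln g .
\end{equation}
On each edge, the summands of (\ref{half1}) and (\ref{half2}) add up to at least $2c|\nabla g||\nabla f|$.
\end{proof}

We recall the usual bounds on the capacity of a ball.

\begin{lem}\label{capvol}
If the graph is transient, then $\capa(B_r)\to\infty$. If it has growth $V$, then $\capa(B_r)\le C/R(2r)$ for $r\ge1$, with the convention $1/\infty=0$.
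\end{lem}

\begin{proof}
Let $f$ be finitely supported and equal to $1$ on $B_r$. In the transient case, (G1) gives
$$1=\cE\big(G(o,\cdot),f\big)^2\le\cE(f,f)\sum_{|e|\ge r}c\,\big(\nabla G(o,\cdot)\big)^2 ,$$
and the last sum tends to $0$.

For the second statement, put $\rho_j:=2^jr$. Let $f_j(y)$ equal $1$ for $|y|\le\rho_j$, equal $0$ for $|y|\ge2\rho_j$, and be affine in $|y|$ in between. Its energy is at most $CV(2\rho_j)/\rho_j^2$, and the gradients of the $f_j$ have disjoint supports. Optimizing over finite convex combinations, we get
$$\frac1{\capa(B_r)}\ge\frac1C\sum_{j\ge0}\frac{\rho_j^2}{V(2\rho_j)}\ge\frac1{8C}\sum_{j\ge0}\ \sum_{2\rho_j\le s<4\rho_j}\frac s{V(s)}=\frac{R(2r)}{8C}.\qedhere$$
\end{proof}

Two summation formulas will be used several times. Let $\theta$ be non-increasing on $\N$ with limit $0$, and let $\Psi\ge0$ be non-decreasing. Suppose that a function $w\ge0$ on the edges satisfies $\sum_{|e|\le r}w(e)\le\Psi(r)$ for all $r$. Writing $\theta(s)=\sum_{r\ge s}(\theta(r)-\theta(r+1))$ and exchanging the sums, we find
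\begin{align}
\sum_{|e|\ge m}\theta(|e|)\,w(e)&\le\sum_{r\ge m}\big(\theta(r)-\theta(r+1)\big)\Psi(r),\label{abel1}\\
\sum_{r\ge0}\big(\theta(r)-\theta(r+1)\big)\Psi(r)&=\theta(0)\Psi(0)+\sum_{r\ge1}\theta(r)\big(\Psi(r)-\Psi(r-1)\big).\label{abel2}
\end{align}

\section{Proofs of stability}\label{stability}

This section contains the proofs of Theorem \ref{thmI} and of the first parts of Theorems \ref{thmII} and \ref{thmIII}.

Fix a transient graph $(\Gamma,a)$ and a gauge $\eps$. Let $\cC$ be the set of all $\eps$-perturbations of $a$, and let $\kappa:=\exp\eps(0)$. Every $c\in\cC$ satisfies $a/\kappa\le c\le\kappa a$. So the elements of $\cC$ are all transient and have the same space $\cD_0$, and
\begin{equation}\label{uniform}
\capa_c\le\kappa\capa_a,\qquad G_c(x,x)\le\kappa\,G_a(x,x).
\end{equation}
For $c,c'\in\cC$, two applications of (G1) give
\begin{equation}\label{resolvent}
G_{c'}(x,y)=G_c(x,y)-\sum_e(c'-c)\,\nabla G_{c'}(x,\cdot)\,\nabla G_c(y,\cdot).
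\end{equation}
By the Cauchy--Schwarz inequality, (\ref{uniform}) and dominated convergence, it follows that
\begin{equation}\label{continuity}
G_{c'}\to G_c\ \hbox{ pointwise whenever } c'\to c \hbox{ pointwise in } \cC .
\end{equation}

\subsection{Finite modifications}

Suppose that $c,c'\in\cC$ differ on finitely many edges. If $u$ is $c$-harmonic, then $\Delta_{c'}u$ has finite support. We define
\begin{equation}\label{defT}
T_{c,c'}u(x):=u(x)+\sum_yG_{c'}(x,y)\Delta_{c'}u(y)=u(x)-\sum_e(c'-c)\,\nabla G_{c'}(x,\cdot)\,\nabla u .
\end{equation}
By (G1), this is the only $c'$-harmonic function in $u+\cD_0$. Consequently
\begin{equation}\label{compose}
T_{c,c}=\mathrm{id},\qquad T_{c',c''}\,T_{c,c'}=T_{c,c''},\qquad T_{c,c'}1=1 .
\end{equation}

Replace $G_{c'}$ in (\ref{defT}) by the Green function killed outside a finite set $U$. The result is the function which is $c'$-harmonic in $U$ and equal to $u$ outside $U$. Letting $U$ increase to $\Gamma$, we see from the maximum principle that $T_{c,c'}$ preserves the order. In particular, it preserves the bound $|u|\le1$. Since it is injective, it also maps positive harmonic functions to positive ones.

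Put $\eta:=\ln(c'/c)$, so that $|\eta(e)|\le2\eps(|e|)$. For $0\le t\le1$, let $c_t:=c\exp(t\eta)$, which belongs to $\cC$, and let $g_t:=G_{c_t}(x,\cdot)$. Let $u_t$ be either $T_{c,c_t}u$ or $G_{c_t}(y,\cdot)$. By (\ref{defT}) and (\ref{compose}) in the first case, and by (\ref{resolvent}) in the second,
$$u_s(x)-u_t(x)=-\sum_e(c_s-c_t)\,\nabla g_s\,\nabla u_t .$$
This is a finite sum. So by (\ref{continuity}),
\begin{equation}\label{derivative}
\frac d{dt}u_t(x)=-\sum_e\eta\,c_t\,\nabla g_t\,\nabla u_t .
\end{equation}

\subsection{Passage to the limit}

We treat two cases at once. In the \emph{bounded case}, $J:=[-1,1]$ and $d(s,t):=|s-t|$. In the \emph{positive case}, $J:=(0,\infty)$ and $d(s,t):=|\ln(s/t)|$. In both cases $(J,d)$ is complete. Let $\cH_c$ be the set of $c$-harmonic functions with values in $J$.

\begin{lem}\label{limit}
Suppose that there are numbers $\delta_m(x)$, tending to $0$ as $m\to\infty$ for each $x$, with the following property. Whenever $c,c'\in\cC$ differ on finitely many edges, all of them with $|e|\ge m$,
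\begin{equation}\label{key}
d\big(T_{c,c'}u(x),u(x)\big)\le\delta_m(x)\quad\hbox{for all } u\in\cH_c \hbox{ and } x\in\Gamma.
\end{equation}
Let $b\in\cC$, and let $a_m$ be equal to $b$ on $\{|e|<m\}$ and to $a$ elsewhere. Then the pointwise limit $Tu:=\lim_mT_{a,a_m}u$ exists for all $u\in\cH_a$, and $T$ is a bijection from $\cH_a$ onto $\cH_b$. Its inverse is obtained by exchanging $a$ and $b$ in this definition.
\end{lem}

\begin{proof}
For $n>m$, the conductances $a_m$ and $a_n$ differ only on $\{m\le|e|<n\}$. By (\ref{compose}) and (\ref{key}), the functions $u_m:=T_{a,a_m}u$ form a Cauchy sequence at each vertex. Their limit $v:=Tu$ belongs to $\cH_b$.

In the same way, let $b_m$ be equal to $a$ on $\{|e|<m\}$ and to $b$ elsewhere. Then $T':=\lim_mT_{b,b_m}$ maps $\cH_b$ into $\cH_a$. We show that $T'v=u$.

For $n>m$, let $c_{m,n}$ be equal to $b$ on $\{m\le|e|<n\}$ and to $a$ elsewhere. By (\ref{compose}) and (\ref{defT}),
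$$T_{a,c_{m,n}}u(x)=T_{a_n,c_{m,n}}u_n(x)=u_n(x)-\sum_{|e|<m}(a-b)\,\nabla G_{c_{m,n}}(x,\cdot)\,\nabla u_n .$$
By (\ref{key}), the left side is within distance $\delta_m(x)$ of $u(x)$. As $n\to\infty$, we have $u_n\to v$ and $c_{m,n}\to b_m$. So by (\ref{continuity}), the right side tends to $T_{b,b_m}v(x)$. Hence
$$d\big(T_{b,b_m}v(x),u(x)\big)\le\delta_m(x).$$
Letting $m\to\infty$ gives $T'Tu=u$. By symmetry, $TT'$ is the identity of $\cH_b$.
\end{proof}

The maps $T$ and $T^{-1}$ are pointwise limits of linear maps which preserve the order and fix the constants, so they have these properties too. It remains to verify (\ref{key}).

\begin{proof}[\bf Proof of Theorem \ref{thmI}.]
By (\ref{capseries}) and lemma \ref{capvol}, $\eps(r)\to0$. An edge with $|e|\le r$ is contained in $B_{r+1}$. So by lemma \ref{entropy} and (\ref{uniform}), there is a constant $C_x$ such that for every $c\in\cC$, with $g=G_c(x,\cdot)$,
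$$\sum_{|e|\le r}c\,\frac{(\nabla g)^2}{\overline g}\le\Psi_x(r):=C_x+\ln\frac{\capa_a(B_{r+1})}{\capa_a(B_0)} .$$
Let $c,c'$ and $u$ be as in (\ref{key}), in the bounded case. Apply the Cauchy--Schwarz inequality to (\ref{derivative}), and then lemma \ref{variance} and (\ref{abel1}):
\begin{align*}
\Big|\frac d{dt}u_t(x)\Big|^2&\le\Big(\sum_ec_t\,\overline{g_t}\,(\nabla u_t)^2\Big)\Big(\sum_{|e|\ge m}4\eps(|e|)^2\,c_t\,\frac{(\nabla g_t)^2}{\overline{g_t}}\Big)\\
&\le4\sum_{r\ge m}\big(\eps(r)^2-\eps(r+1)^2\big)\Psi_x(r)=:\delta_m(x)^2 .
\end{align*}
By (\ref{abel2}) and (\ref{capseries}), this is the tail of a convergent series. The mean value theorem on $[0,1]$ gives (\ref{key}), and lemma \ref{limit} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmII} (i).]
We may assume that the graph is transient. Since $\Lambda(r)\to\infty$, the convergence of (\ref{volseries}) forces $\eps(r)\to0$. By lemma \ref{capvol} and (\ref{regular}),
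$$\ln\frac{\capa_a(B_{r+1})}{\capa_a(B_0)}\le C+\Lambda(2r+2)\le C\big(1+\Lambda(r+1)\big).$$
Apply (\ref{abel2}) with $\theta=\eps^2$, first with $\Psi(r)=\Lambda(r+1)$ and then with $\Psi(r)$ equal to the left side. This gives (\ref{capseries}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmIII} (i).]
For $c\in\cC$, every transition probability along an edge is at least $p_0/\kappa^2$. A positive $c$-superharmonic function $f$ therefore satisfies
$$\osc_{B_{r+1}}\ln f\le2(r+1)\ln(\kappa^2/p_0).$$
The same is true of $G_c(x,\cdot)$. By proposition \ref{threeG}, with $C_1:=4\ln(\kappa^2/p_0)$,
$$\sum_{|e|\le r}c\,|\nabla G_c(x,\cdot)|\,|\nabla f|\le C_1(r+1)f(x)\quad\hbox{for all } x \hbox{ and } r.$$
Let $c,c'$ and $u$ be as in (\ref{key}), in the positive case. By (\ref{derivative}) and (\ref{abel1}),
\begin{equation}\label{logder}
\Big|\frac d{dt}\ln u_t(x)\Big|\le2C_1\sum_{r\ge m}\big(\eps(r)-\eps(r+1)\big)(r+1)=:\delta_m .
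\end{equation}
By (\ref{abel2}), $\delta_0=2C_1\sum_r\eps(r)<\infty$, and so $\delta_m\to0$. Lemma \ref{limit} gives the bijection $T$, and $|\ln(Th/h)|\le\delta_0$.

The bound (\ref{logder}) also holds for $u_t=G_{c_t}(y,\cdot)$. Thus $|\ln(G_{a_m}/G_a)|\le\delta_0$ for every $m$. By (\ref{continuity}), $|\ln(G_b/G_a)|\le\delta_0$.
\end{proof}

\section{Unstable graphs}\label{unstable}

Replacing $\eps$ by $\min(\eps,1)$ does not affect the divergence of any of our series. So in this section the gauges are bounded by $1$.

\subsection{Bounded harmonic functions}

We glue a tree to a lattice along a set of vertices which one walk hits and the other one avoids. This scheme goes back to \cite{Lyo87}, \cite{Ben91} and \cite{BeSc96}. We choose the set by means of Kakutani's theorem.

\begin{prop}\label{treeexample}
If $\sum\eps(n)^2=\infty$, there is a bipartite graph $\Gamma_0$, with unit conductances and degrees at most $9$, which has the Liouville property and has an $\eps$-perturbation without it.
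\end{prop}

\begin{proof}
{\bf Two walks on a tree.}
Let $\T$ be the binary tree with root $o$. On the two edges which go from a vertex of generation $n$ to its children, let $b$ take the values $1$ (left) and $\exp\eps(n)$ (right). Thus $1\le b\le3$.

For the conductances $1$ and $b$, the walk on $\T$ started at $o$ converges to a ray, and it visits every vertex of that ray. Let $\nu_1$ and $\nu_b$ be the laws of the ray. They are given by the unit current flows.

Under $\nu_1$, the successive turns are independent and fair. For the conductances $b$, the resistance from a vertex of generation $n+1$ to infinity within its subtree is a number $\rho_n\le1$ which depends only on $n$. So under $\nu_b$ the turns are again independent, and the turn at generation $n$ goes to the right with probability
$$\frac{1+\rho_n}{1+\exp(-\eps(n))+2\rho_n}\ge\frac12+\frac{\eps(n)}{16}.$$
By Kakutani's theorem \cite{Kak48}, a product of Bernoulli laws whose parameters $p_n$ satisfy $\sum(p_n-1/2)^2=\infty$ is singular with respect to the fair product. Hence $\nu_b\perp\nu_1$.

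Approximating by cylinder sets, we find generations $1\le n_4<n_5<\cdots$ and sets $A_k$ of vertices of generation $n_k$ such that
$$\nu_1(\hbox{the ray meets }A_k)\ge1-2^{-k},\qquad\nu_b(\hbox{the ray meets }A_k)\le2^{-k}.$$
Let $A:=\bigcup_{k\ge4}A_k$. The simple random walk on $\T$ visits $A$ infinitely often almost surely. This holds from $o$, and hence from every starting point.

The $b$-walk started at any vertex remains in the subtree of that vertex with probability at least $1/4$. So, started at $o$, it hits $A_k$ with probability at most $4\cdot2^{-k}$. It therefore avoids $A$ with probability at least $1/2$.

{\bf The graph.}
Let $L$ be the first coordinate axis of $\Z^4$. To obtain $\Gamma_0$, take the disjoint union of $\T$ and $\Z^4$, and join each $y\in A$ by an edge to a point $z_y\in L$. Choose the points $z_y$ distinct and with parity opposite to that of the generation of $y$. Then $\Gamma_0$ is bipartite and its degrees are at most $9$.

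Extend $b$ by the value $1$ outside $\T$. An edge from generation $n$ to generation $n+1$ has $|e|\le n$ in $\Gamma_0$. So $b$ is an $\eps$-perturbation of the unit conductances.

The last three coordinates of the simple random walk on $\Z^4$ form a transient walk. Hence, for both conductances and from every vertex of $A\cup L$, the walk on $\Gamma_0$ has probability at least $c_0$ of entering $\Z^4\setminus L$ within two steps and never leaving it.

It follows that for the conductances $b$, the event that $X_n\in\T$ for all large $n$ has probability strictly between $0$ and $1$. As a function of the starting point, this probability is bounded and harmonic. By L\'evy's zero-one law, it is not constant.

For the unit conductances, the same lower bound shows that $A\cup L$ is almost surely visited finitely often. Almost surely, the walk does not remain in $\T\setminus A$ forever. So it ends in $\Z^4\setminus L$, where it moves like the simple random walk $(Y_n)$ on $\Z^4$.

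Let $u$ be bounded and harmonic on $\Gamma_0$. Since $\Z^4$ has the Liouville property, $\limsup u(Y_n)$ is almost surely equal to a constant $\ell$ which does not depend on $Y_0$. By the Markov property, $\limsup u(X_n)=\ell$ almost surely. Since $u(X_n)$ is a bounded martingale, $u\equiv\ell$.
\end{proof}

\subsection{Positive harmonic functions}

We attach a half-line to $\Z^3$ by rungs which end at very sparse points. A non-constant positive harmonic function has to grow exponentially along the half-line. It exists exactly when the current that it sends through the rungs has a finite potential in $\Z^3$. The perturbation changes the rate of growth at first order in $\eps$.

\begin{proof}[\bf Proof of Theorem \ref{thmIII} (ii).]
Let $G_0$ be the Green function of $\Z^3$ with unit conductances, and let $\gamma:=G_0(0,0)$. Recall that $G_0(z,z')$ is comparable to $(1+|z-z'|_1)^{-1}$, and that non-negative harmonic functions on $\Z^3$ are constant. Below, $\|\cdot\|$ is the supremum norm of a sequence.

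{\bf An equation on the half-line.}
Let $\Delta_\N$ be the Laplacian of $\N$ with unit conductances. Given numbers $\beta_n\in[1/3,1]$, put $\alpha_n:=(\gamma+1/\beta_n)^{-1}$, so that $c_0\le\alpha_n\le1$. Let $\varphi$ be the solution of
$$\Delta_\N\varphi=\alpha\varphi,\qquad\varphi_0=1 .$$
The ratios $\rho_n:=\varphi_{n+1}/\varphi_n$ satisfy $\rho_0=1+\alpha_0$ and $\rho_n=2+\alpha_n-1/\rho_{n-1}$. Hence $1+\alpha_n\le\rho_n\le3$.

For a bounded sequence $s$, consider the equation
\begin{equation}\label{halfline}
\Delta_\N w=\alpha(w-s).
\end{equation}
It expresses $w_n$ as an average of $s_n$ and of the neighbouring values of $w$, and the weight of $s_n$ is bounded below. So it has a unique bounded solution $Qs$, and $\|Qs\|\le\|s\|$. Every solution has the form $Qs+\tau\varphi$ with $\tau$ real.

We keep the notation $\alpha,\varphi,\rho,Q$ for $\beta_n=1$, and we add primes for $\beta'_n=\exp(-\eps(n))$. We have $\alpha_n-\alpha'_n\ge c_0\eps(n)$. By induction, $\rho'_n\le\rho_n-c_0\eps(n)$. Therefore
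\begin{equation}\label{ratio}
\frac{\varphi'_n}{\varphi_n}\le\exp\Big(-\frac{c_0}3\sum_{m<n}\eps(m)\Big).
\end{equation}

{\bf The graph.}
For a large constant $N$, put
$$k_n:=\lceil N\varphi_n/\eps(n)\rceil,\qquad z_n:=(k_n,0,0)\in\Z^3 .$$
The constants below do not depend on $N$. Since $\sum\eps(n)=\infty$, and by (\ref{ratio}),
\begin{equation}\label{twoseries}
\sum_n\frac{\varphi_n}{k_n}=\infty,\qquad\sum_n\frac{\varphi'_n}{k_n}<\infty .
\end{equation}
Also $k_0\ge N$ and $k_{n+1}\ge(1+c_0)k_n$. Hence $\sum1/k_n\le C/N$, and $G_0(z_m,z_n)\le C/\max(k_m,k_n)$ for $m\ne n$. The operator
$$(Mq)_n:=\sum_{m\ne n}G_0(z_n,z_m)\,q_m$$
therefore satisfies, for $N$ large,
\begin{equation}\label{Mbound}
\|Mq\|\le C\sum_m\frac{|q_m|}{k_m}\qquad\hbox{and}\qquad\|Mq\|\le\frac14\|q\| .
\end{equation}

Let $H_n$ be the probability that the simple random walk on $\Z^3$ started at $0$ enters $\{z_m;\ m\ge0\}$ at the point $z_n$. Then $\sum_mH_m\le\sum_mG_0(0,z_m)/\gamma\le C/N$. Hence
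$$G_0(0,z_n)=\sum_mH_m\,G_0(z_m,z_n)\le\gamma H_n+\frac C{Nk_n}.$$
We fix $N$ so large that (\ref{Mbound}) holds and $H_n\ge c_0/k_n$ for all $n$.

The graph $\Gamma$ consists of $\Z^3$, of a half-line $t_0,t_1,\dots$, and of the rungs $\{t_n,z_n\}$. Its root is $t_0$. It is transient and its degrees are at most $7$. Let $b$ be equal to $\beta'_n$ on the $n$-th rung and to $1$ elsewhere. This rung has $|e|\le n$, so $b$ is an $\eps$-perturbation of the unit conductances.

Suppose that the rungs have conductances $\beta_n$, and let $h$ be a function on $\Gamma$. Let $u$ be its restriction to $\Z^3$, and put $v_n:=h(t_n)$. Then $h$ is harmonic if and only if, for some sequence $q$,
\begin{equation}\label{system}
-\Delta_{\Z^3}u=\sum_nq_n{\mathbf 1}_{z_n},\qquad\Delta_\N v=q,\qquad q_n=\beta_n\big(v_n-u(z_n)\big).
\end{equation}
Suppose that $\sum|q_m|/k_m<\infty$ and that, for a constant $\lambda$,
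\begin{equation}\label{repres}
u=\lambda+\sum_mq_m\,G_0(\cdot,z_m).
\end{equation}
Then the first equation of (\ref{system}) holds, and $u(z_n)=\lambda+\gamma q_n+(Mq)_n$. So the third equation is equivalent to
\begin{equation}\label{reduced}
q=\alpha\,(v-\lambda-Mq).
\end{equation}

{\bf The unit conductances.}
Let $h$ be positive and harmonic. By optional stopping, $u(0)\ge\sum H_nu(z_n)$. By harmonicity at $z_n$, we have $v_n\le7u(z_n)$. Hence
\begin{equation}\label{summable}
\sum_n\frac{v_n+|q_n|}{k_n}<\infty .
\end{equation}
The function $\sum q_mG_0(\cdot,z_m)-u$ is harmonic on $\Z^3$, and it is bounded above by the finite potential $\sum|q_m|G_0(\cdot,z_m)$. It is therefore non-positive, and so it is constant. Thus (\ref{repres}) and (\ref{reduced}) hold.

By (\ref{Mbound}), the sequence $s:=Mq$ is bounded. The sequence $w:=v-\lambda$ solves (\ref{halfline}), so $w=Qs+\tau\varphi$. By (\ref{twoseries}) and (\ref{summable}), $\tau=0$. Then $q=\alpha(Qs-s)$ is bounded, and
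$$\|q\|\le2\|s\|\le\|q\|/2 .$$
So $q=s=w=0$ and $h\equiv\lambda$.

{\bf The conductances $b$.}
By (\ref{twoseries}) and (\ref{Mbound}), the map
$$s\mapsto M\big(\alpha'(\varphi'+Q's-s)\big)$$
sends the space of bounded sequences into itself and is $1/2$-Lipschitz. Let $s$ be its fixed point. Put $w:=\varphi'+Q's$ and $q:=\alpha'(w-s)$. Then $s=Mq$, $\Delta_\N w=q$ and $\sum|q_m|/k_m<\infty$.

Define $v:=\lambda+w$, and define $u$ by (\ref{repres}). Then (\ref{reduced}) holds with $\alpha'$. So $(u,v)$ defines a $b$-harmonic function $h$ on $\Gamma$.

We have $q\ge-2\|s\|$. Since the $k_m$ grow geometrically, $\sum_mG_0(\cdot,z_m)$ is bounded on $\Z^3$. Hence $h>0$ when $\lambda$ is large. Finally, $h$ is not constant because $\varphi'_n\to\infty$.
\end{proof}

\subsection{Graphs of prescribed growth}

Let $V$ be a growth function with $R(1)<\infty$. For $n\ge0$, put
$$s_n:=\min\{s\ge1;\ \Lambda(s)\ge n\ln9\},\qquad r_n:=n+2(s_n-1).$$
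Then $r_0=0$ and $(r_n)$ is strictly increasing. The next proposition is proved in section \ref{proofstretch}.

\begin{prop}\label{stretch}
Let $\Gamma_0$ be a rooted bipartite graph with degrees at most $9$. Each edge $e$ of $\Gamma_0$ can be replaced by a finite connected graph $Y_e$, attached only at the two endpoints of $e$, so that the resulting graph $\Gamma$, with unit conductances, has the following properties.
\begin{enumerate}[(a)]
\item $\Gamma$ has growth $V$ and its degrees are at most $9$.
\item The effective resistance of $Y_e$ between the endpoints of $e$ is exactly $6$.
\item If $|e|=n$ in $\Gamma_0$, then $Y_e$ lies within distance $6r_{n+1}$ of the root of $\Gamma$.
\end{enumerate}
\end{prop}

Given conductances $b_0$ on $\Gamma_0$, let $b$ be equal to $b_0(e)$ on all the edges of $Y_e$. By (b), restriction to $\Gamma_0$ is a bijection from the harmonic functions of $(\Gamma,b)$ onto those of $(\Gamma_0,b_0)$. By the maximum principle in each $Y_e$, this bijection and its inverse preserve boundedness and positivity. Hence
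\begin{equation}\label{transfer}
(\Gamma,b)\hbox{ and }(\Gamma_0,b_0)\hbox{ have the same Liouville properties.}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thmII} (ii).]
Define a gauge by $\eps_0(n):=\eps(6r_{n+1})$. We claim that $\sum\eps_0(n)^2=\infty$. This is clear if $\eps$ does not tend to $0$, so assume that it does.

For $n\ge1$ we have $6r_n\le18\max(n,s_n-1)$ and $\Lambda(s_n-1)<n\ln9$. By (\ref{regular}), there is $C_2$ such that $\Lambda(6r_n)\le C_2n$ for all $n\ge1$. So $6r_n\le r$ whenever $n<\Lambda(r)/C_2$. Using (\ref{regular}) once more, we get
$$\#\{n\ge1;\ 6r_n\le r\}\ge c_0\Lambda(r+1)-C .$$
Therefore
\begin{align*}
\sum_{n\ge1}\eps(6r_n)^2&=\sum_{r\ge0}\big(\eps(r)^2-\eps(r+1)^2\big)\,\#\{n\ge1;\ 6r_n\le r\}\\
&\ge c_0\sum_{r\ge0}\big(\eps(r)^2-\eps(r+1)^2\big)\Lambda(r+1)-C .
\end{align*}
By (\ref{abel2}), the last series is equal to (\ref{volseries}). This proves the claim.

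Proposition \ref{treeexample} for the gauge $\eps_0$ gives a graph $\Gamma_0$ and a perturbation $b_0$. Apply proposition \ref{stretch} to $\Gamma_0$. By (c), the corresponding conductances $b$ are an $\eps$-perturbation of the unit conductances of $\Gamma$. We conclude by (a) and (\ref{transfer}).
\end{proof}

\begin{proof}[Proof of theorem \ref{threshold}.]
If $R(1)=\infty$, recurrence follows from lemma \ref{capvol}. Otherwise, take the constant gauge $\min(\delta,1)$. For the Liouville property, apply proposition \ref{stretch} and (\ref{transfer}) to the graph of proposition \ref{treeexample}. For the strong Liouville property, apply them to the graph of Theorem \ref{thmIII} (ii), after dividing each of its edges into two so that it becomes bipartite.
\end{proof}

\section{Proof of proposition \ref{stretch}}\label{proofstretch}

Call a sequence $(w_1,\dots,w_L)$ of powers of $2$ a \emph{profile} if $w_1=w_L=1$, if each ratio $w_{i+1}/w_i$ is $1/2$, $1$ or $2$, and if no term is larger than both of its neighbours.

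To a profile we associate a graph with layers $F_0,\dots,F_L$. The layers $F_0$ and $F_L$ are single vertices, and $F_i$ has $\min(w_i,w_{i+1})$ vertices for $0<i<L$. We join $F_{i-1}$ to $F_i$ by $w_i$ edges, shared equally among the vertices of each of these two layers. One of the two layers has exactly $w_i$ vertices, so there are no multiple edges. The two ends have degree $1$ and the other vertices have degree at most $3$.

The unit flow which gives the value $1/w_i$ to each edge from $F_{i-1}$ to $F_i$ is the gradient of a function that is constant on the layers. So the effective resistance between the ends is $\sum_i1/w_i$.

\begin{proof}
{\bf The number of edges allowed at distance $r$.}
For $r\ge1$, put
$$S(r):=36\,R(1)\,\inf_{s\ge r}\frac{V(s)}s .$$
This function is non-decreasing, and $rS(r)\le CV(r)$. Since $V$ is non-decreasing, $s/V(s)\le2\sum_{s/2<t\le s}1/V(t)$. Hence
$$\sum_{s\ge r}\frac1{S(s)}\le\frac{2}{36R(1)}\sum_{s\ge r}\ \sum_{t>s/2}\frac1{V(t)}\le\frac{R(\lceil r/2\rceil)}{9R(1)} .$$
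Since $\lceil(r_n+1)/2\rceil\ge s_n$, it follows that
\begin{equation}\label{tailS}
\sum_{s>r_n}\frac1{S(s)}\le9^{-(n+1)} .
\end{equation}

{\bf The profile of level $n$.}
Fix $n$ and let $\ell:=r_{n+1}-r_n\ge1$. For $i\ge1$, let $\sigma_i$ be the largest power of $2$ which does not exceed $9^{-(n+1)}S(r_n+i)$. The sequence $(\sigma_i)$ is non-decreasing. By (\ref{tailS}), $\sigma_i\ge1$ and $\sum_i1/\sigma_i\le2$. Define
$$w_1:=1,\qquad w_i:=\min(2w_{i-1},\sigma_i)\quad\hbox{for }2\le i\le\ell .$$
Each ratio $w_i/w_{i-1}$ is $1$ or $2$. The terms with $w_i\ne\sigma_i$ are distinct powers of $2$. So $\sum_{i\le\ell}1/w_i\le4$.

Write $w_\ell=2^j$, where $j\le\ell-1$, and continue the sequence with the terms $2^j,2^{j-1},\dots,1$. The sum of the reciprocals is now a multiple of $2^{-j}$ which lies in $[2,6]$. Its difference from $6$ is
$$m+\sum_{i=1}^jd_i2^{-i},\qquad m\in\{0,\dots,4\},\quad d_i\in\{0,1\}.$$
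In the descending part, repeat the term $2^i$ whenever $d_i=1$. Then append $m$ terms equal to $1$. The result is a profile whose length $L_n$ and terms $w_i$ satisfy
\begin{equation}\label{profile}
\ell\le L_n\le3\ell+3\le6\ell,\qquad\sum_{i=1}^{L_n}\frac1{w_i}=6,\qquad w_i\le9^{-(n+1)}S(r_n+i)\ \hbox{ for all } i .
\end{equation}

{\bf The graph $\Gamma$.}
Since $\Gamma_0$ is bipartite, an edge $e$ with $|e|=n$ joins a vertex at distance $n$ from the root to a vertex at distance $n+1$. Let $Y_e$ be the graph of the profile of level $n$, with $F_0$ at the first of these vertices. Then (b) and the bound on the degrees hold.

Put $r'_n:=L_0+\dots+L_{n-1}$. By (\ref{profile}), $r_n\le r'_n\le6r_n$. Give the height $r'_n+i$ to the layer $F_i$ of each piece of level $n$. The height changes by $1$ along every edge, and every vertex other than the root has a lower neighbour. So the height is the distance from the root in $\Gamma$. This proves (c).

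The graph $\Gamma_0$ has at most $9^{n+1}$ edges with $|e|=n$. Let $r=r'_n+i$ with $1\le i\le L_n$. By (\ref{profile}), the number of edges of $\Gamma$ between the heights $r-1$ and $r$ is at most
$$9^{n+1}w_i\le S(r_n+i)\le S(r).$$
Hence the ball of radius $r$ has at most $1+rS(r)\le CV(r)$ vertices. Since the degrees are bounded, (a) follows.
\end{proof}

\end{document}
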